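\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\eop}{\hfill $\square$}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Iterated Limits and the Braiding\\ of a Bi--Asymptopia}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of the theorem of Buchholz, Doplicher, Morchio,
Roberts and Strocchi that a bi--asymptopia determines a braiding. When the
two charges are sent to infinity one after the other, the braiding axioms
become limits of identities satisfied by every unitary. Compatibility with
products is not needed, and asymptotic Abelianness is needed only for
identity arrows.
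\end{abstract}

\section{Introduction}

Doplicher, Haag and Roberts \cite{DHR} showed that the statistics of a
localized charge can be read off from the observables. Two charges,
described by endomorphisms $\rho$ and $\sigma$, are carried into spacelike
separated regions by unitary intertwiners $u$ and $v$. There they commute,
and bringing them back in the opposite order produces the unitary
\begin{equation}\label{E}
E(u,v)\doteq\sigma(u)^*\,v^*\,u\,\rho(v).
\end{equation}
These unitaries form a symmetry or, in low dimensions, a braiding
\cite{FRS}.

With long range forces in mind, Buchholz, Doplicher, Morchio, Roberts and
Strocchi \cite{BDMRS} freed this construction from locality. They replace
$u$ and $v$ by sequences $(U_n)$ and $(V_n)$ implementing $\rho$ and
$\sigma$ in the limit, and call a suitable system of such sequences a
bi--asymptopia. Their main result, \cite[Theorem 8]{BDMRS}, says that
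$E(U_n,V_n)$ then converges to a braiding $\eps(\rho,\sigma)$. It has been
applied to the two--dimensional Dirac field \cite{S} and to quantum spin
systems \cite{CNN}.

The original proof, the only one we know in this generality, uses a tensor
category of sequences of arrows and a functor from it to a category of
morphisms into a sequence algebra. Naturality is deduced from asymptotic
Abelianness for arbitrary arrows. The two multiplicative laws come from a
computation with threefold tensor products, which rests on a further
hypothesis relating the sequences chosen for $\rho\sigma$ to those chosen
for $\rho$ and $\sigma$.

We keep only the first step of that proof, which shows that the double
sequence $E(U_m,V_n)$ converges. Letting either index go to infinity first
then gives
\[
\eps(\rho,\sigma)=\lim_n\,\sigma(U_n)^*U_n=\lim_n\,V_n^*\rho(V_n).
\]
In the first expression $\sigma$ is not transported at all, so naturality and
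multiplicativity in $\sigma$ hold for purely algebraic reasons. The second
does the same for $\rho$. The auxiliary categories, the threefold products
and part of the hypotheses thus drop out.

Formulae in which only one charge moves are not new. They are standard for
strictly localized charges \cite{DHR,FRS}. A limit of the same form defines
Jones' invariant $\kappa$ \cite{J}, which Chen, Jones and Penneys \cite{CJP}
extended to a braiding on approximately inner, centrally trivial bimodules.
Closest to our argument is Ogata's construction of a half--braiding
\cite[Proposition 3.11]{O}, where the second limit above is obtained for spin
systems by estimates resting on approximate Haag duality; see also
\cite{BCFO}. Our observation is that for a bi--asymptopia both formulae hold
without any such input, and that together they prove the theorem.

Section 2 fixes notation and, for completeness, condenses the construction
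of the tensor structure given in \cite{BDMRS}. The braiding theorem, which
does not depend on that construction, is proved in Section 3. Section 4
contains an example. No result of the papers cited is used in the proofs.

\section{Sequences and the Tensor Structure}

All limits are norm limits. A sequence $U=(U_n)$ of unitaries
{\it implements} an endomorphism $\rho$ of a unital $C^*$--algebra $\cA$ if
\begin{equation}\label{impl}
U_n^*AU_n\to\rho(A),\qquad A\in\cA.
\end{equation}
In particular $\rho$ is then unital. A set of sequences is {\it stable} if it
contains all subsequences of its members. Stability will be used through
Cauchy's criterion in the following form: a sequence $(X_n)$, or a double
sequence $(X_{mn})$, converges if any two of its subsequences differ by a
null sequence. Here a subsequence of $(X_{mn})$ means $(X_{m_in_i})$ with
$m_i$ and $n_i$ strictly increasing. Indeed, if the Cauchy condition fails,
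one can pick inductively two subsequences staying a fixed distance apart.

In \cite{BDMRS} sequences are taken modulo null sequences, whereas we work
with all representatives consisting of unitaries. Nothing is lost by this.
If $W_n^*W_n\to1$ and $W_nW_n^*\to1$, then $W_n|W_n|^{-1}$ is unitary for
large $n$, differs from $W_n$ by a null sequence, and intertwines whatever
$W_n$ intertwines.

Now let $\Delta$ be a semigroup of endomorphisms of $\cA$, and let $\cA$ be
unitally contained in a $C^*$--algebra $\cB$. The category $\cT$ has objects
$\Delta$, and its space of arrows $(\rho,\sigma)$ consists of the $R\in\cB$
with $R\rho(A)=\sigma(A)R$ for all $A\in\cA$. Write $\cA_\Delta$ for the
$C^*$--algebra generated by $\cA$ and the arrows. An {\it asymptopia} assigns
to each $\rho$ a stable set $\cU_\rho$ of sequences of unitaries of $\cB$
implementing $\rho$, at least one of which consists of arrows. It is required
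that $(V_nU_n)\in\cU_{\rho\sigma}$ for some $U\in\cU_\rho$ and
$V\in\cU_\sigma$, and that $[V_nRU_n^*,R']\to0$ for all $U\in\cU_\rho$,
$V\in\cU_\sigma$, $R\in(\rho,\sigma)$ and all arrows $R'$. The following is
\cite[Theorem 4]{BDMRS}.\medskip

\noindent
{\bf Theorem 1} {\sl Given an asymptopia, the limit
$\hat\rho(B)\doteq\lim U_n^*BU_n$ exists for $B\in\cA_\Delta$, is independent
of $U\in\cU_\rho$, and extends $\rho$ to an endomorphism of $\cA_\Delta$.
Moreover $\widehat{\rho\sigma}=\hat\rho\hat\sigma$ and
$(\hat\rho,\hat\sigma)=(\rho,\sigma)$, so that $\cT$ becomes a full tensor
subcategory of ${\rm End}\,\cA_\Delta$.}\medskip

\noindent
{\bf Proof.} For $R\in(\rho,\sigma)$, $U\in\cU_\rho$ and $V\in\cU_\sigma$,
\begin{equation}\label{ext}
\|R\,U_n^*BU_n-V_n^*BV_n\,R\|=\|[V_nRU_n^*,B]\|.
\end{equation}
The left side tends to zero if $B\in\cA$, and the right side does if $B$ is
an arrow. The $B$ for which the right side tends to zero form a closed
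algebra, which therefore contains $\cA_\Delta$. Taking $R=1_\rho$, we see
that $U_n^*BU_n$ converges, by Cauchy's criterion, to a limit independent of
$U$. The limit lies in $\cA_\Delta$ since $U$ may be chosen to consist of
arrows, and so defines an endomorphism. For general $R$, (\ref{ext}) gives
$(\rho,\sigma)\subset(\hat\rho,\hat\sigma)$, and the other inclusion follows
by restriction. Finally $U_n^*V_n^*BV_nU_n\to\hat\rho\hat\sigma(B)$, and
choosing $(V_nU_n)\in\cU_{\rho\sigma}$ gives
$\widehat{\rho\sigma}=\hat\rho\hat\sigma$. \eop

\section{Braiding from Iterated Limits}

From now on $\Delta$ is any semigroup of endomorphisms of a unital
$C^*$--algebra $\cA$, and the arrows of $\cT$ are the intertwiners lying in
$\cA$. Arrows are composed by multiplying them in $\cA$, and the tensor
product of $R\in(\rho,\rho')$ and $S\in(\sigma,\sigma')$ is
\[
R\times S\doteq R\,\rho(S)=\rho'(S)\,R\in(\rho\sigma,\rho'\sigma').
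\]
It respects composition and adjoints.

Suppose that for each $\rho\in\Delta$ we are given two non--empty stable sets
$\cU_\rho$ and $\cV_\rho$ of sequences implementing $\rho$, each term being a
unitary arrow of $\cT$ with source $\rho$. Such a pair $(\cU,\cV)$ is a
{\it bi--asymptopia} if it has the following two properties.
\begin{itemize}
\item[(A)] For all $R\in(\rho,\rho')$, $S\in(\sigma,\sigma')$ and
$U\in\cU_\rho$, $U'\in\cU_{\rho'}$, $V\in\cV_\sigma$, $V'\in\cV_{\sigma'}$,
\[
(U'_nRU_n^*)\times(V'_nSV_n^*)-(V'_nSV_n^*)\times(U'_nRU_n^*)\to0 .
\]
\item[(P)] For all $\rho,\rho'$ there are $U\in\cU_\rho$ and
$U'\in\cU_{\rho'}$ with $(U_n\times U'_n)\in\cU_{\rho\rho'}$, and likewise
for $\cV$.
\end{itemize}
Let (A$_0$) denote the special case $R=1_\rho$, $S=1_\sigma$ of (A). The next
theorem contains \cite[Theorem 8]{BDMRS}, whose defining expression for
$\eps(\rho,\sigma)$ is the class of the sequence in (\ref{def}) modulo null
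sequences.\medskip

\noindent
{\bf Theorem 2} {\sl Let $(\cU,\cV)$ satisfy {\rm(A$_0$)}, as every
bi--asymptopia does. Then
\begin{equation}\label{def}
\eps(\rho,\sigma)\doteq\lim_n\,(V_n^*\times U_n^*)(U_n\times V_n)
\end{equation}
exists, does not depend on $U\in\cU_\rho$ or $V\in\cV_\sigma$, and is a
unitary in $(\rho\sigma,\sigma\rho)$. These unitaries form a braiding of
$\cT$: for $R\in(\rho,\rho')$, $S\in(\sigma,\sigma')$ and $\tau\in\Delta$,}
\begin{align}
\eps(\rho',\sigma')\,(R\times S)&=(S\times R)\,\eps(\rho,\sigma),
\label{nat}\\
\eps(\rho,\sigma\tau)&=\big(1_\sigma\times\eps(\rho,\tau)\big)
\big(\eps(\rho,\sigma)\times1_\tau\big),\label{hex1}\\
\eps(\rho\sigma,\tau)&=\big(\eps(\rho,\tau)\times1_\sigma\big)
\big(1_\rho\times\eps(\sigma,\tau)\big).\label{hex2}
\end{align}

The hypothesis (A$_0$) enters only through a lemma.\medskip

\noindent
{\bf Lemma 3} {\sl For $U\in\cU_\rho$ and $V\in\cV_\sigma$ the limit
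{\rm(\ref{def})} exists, and}
\[
\eps(\rho,\sigma)=\lim_n\,\sigma(U_n)^*U_n=\lim_n\,V_n^*\rho(V_n).
\]

\noindent
{\bf Proof.} Let $u,u'$ be unitary arrows with source $\rho$ and $v,v'$
unitary arrows with source $\sigma$. In the notation (\ref{E}) we have
$(v^*\times u^*)(u\times v)=E(u,v)$, and hence
\begin{equation}\label{cauchy}
\|E(u',v')-E(u,v)\|=\|(u'u^*)\times(v'v^*)-(v'v^*)\times(u'u^*)\|,
\end{equation}
as one sees on multiplying by $v'\times u'$ on the left and by
$u^*\times v^*$ on the right. So (A$_0$), applied to subsequences of $U$ and
$V$, is Cauchy's criterion for the double sequence $E(U_m,V_n)$. Call its
limit $\eps$. Cancelling unitary factors in (\ref{E}) gives
\begin{align*}
\|E(U_m,V_n)-\sigma(U_m)^*U_m\|&=\|\rho(V_n)-U_m^*V_nU_m\|,\\
\|E(U_m,V_n)-V_n^*\rho(V_n)\|&=\|\sigma(U_m)-V_n^*U_mV_n\|.
\end{align*}
By (\ref{impl}) the first line tends to zero as $m\to\infty$ with $n$ fixed.
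Thus for every $n$,
\[
\limsup_m\|\sigma(U_m)^*U_m-\eps\|=\limsup_m\|E(U_m,V_n)-\eps\|.
\]
The right side tends to zero as $n\to\infty$, so $\sigma(U_m)^*U_m\to\eps$.
Exchanging the roles of $m$ and $n$, the second line gives
$V_n^*\rho(V_n)\to\eps$. \eop\medskip

\noindent
{\bf Proof of Theorem 2.} One formula of the lemma does not involve $V$ and
the other does not involve $U$, so $\eps(\rho,\sigma)$ depends on neither.
It is unitary, being a limit of unitaries. Now every unitary $u\in\cA$
satisfies, for $A\in\cA$ and $S\in(\sigma,\sigma')$,
\begin{align*}
\sigma(u)^*u\cdot u^*\sigma(A)u&=\sigma(u^*Au)\cdot\sigma(u)^*u,\\
\sigma'(u)^*u\cdot u^*Su&=S\cdot\sigma(u)^*u,\\
\sigma\tau(u)^*u&=\sigma\big(\tau(u)^*u\big)\cdot\sigma(u)^*u.
\end{align*}
Let $u$ run through a sequence in $\cU_\rho$. By the lemma and (\ref{impl}),
the limits of these identities are
\begin{align*}
\eps(\rho,\sigma)\,\rho\sigma(A)&=\sigma\rho(A)\,\eps(\rho,\sigma),\\
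\eps(\rho,\sigma')\,\rho(S)&=S\,\eps(\rho,\sigma),\\
\eps(\rho,\sigma\tau)&=\sigma\big(\eps(\rho,\tau)\big)\,\eps(\rho,\sigma).
\end{align*}
The first says that $\eps(\rho,\sigma)\in(\rho\sigma,\sigma\rho)$, the second
is naturality in the second variable, and the third is (\ref{hex1}). If $u$
runs instead through a sequence in $\cV_\rho$, the lemma gives
$\sigma(u)^*u\to\eps(\sigma,\rho)^*$. The last two equations therefore also
hold with $\eps(\,\cdot\,,\rho)^*$ in place of $\eps(\rho,\,\cdot\,)$, that
is,
\[
\eps(\sigma',\rho)\,S=\rho(S)\,\eps(\sigma,\rho),\qquad
\eps(\sigma\tau,\rho)=\eps(\sigma,\rho)\,\sigma\big(\eps(\tau,\rho)\big).
\]
These are naturality in the first variable and, after relabelling,
(\ref{hex2}). Finally,
\[
\eps(\rho',\sigma')\,R\,\rho(S)=\sigma'(R)\,\eps(\rho,\sigma')\,\rho(S)
=\sigma'(R)\,S\,\eps(\rho,\sigma),
\]
which is (\ref{nat}). \eop\medskip

Two remarks on the hypotheses are in order. If $\Delta$ does not contain the
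identity automorphism, it may be adjoined together with the constant sequence
$1$, and (A$_0$) remains true. Secondly, (A$_0$) implies (A): multiplying by
unitaries as for (\ref{cauchy}), the expression in (A) has the same norm as
\[
E(U'_n,V'_n)\,(R\times S)-(S\times R)\,E(U_n,V_n),
\]
the first $E$ being formed with $\rho'$ and $\sigma'$, and this tends to zero
by (\ref{nat}).

A sufficient condition for $\eps$ to be a symmetry is given in
\cite[Theorem 9]{BDMRS}. Lemma 3 yields a condition which is necessary as
well.\medskip

\noindent
{\bf Corollary 4} {\sl For $\rho,\sigma\in\Delta$ and any $U\in\cU_\rho$,
$V\in\cV_\rho$,
\[
\|\eps(\sigma,\rho)\,\eps(\rho,\sigma)-1\|
=\lim_n\|\sigma(V_nU_n^*)-V_nU_n^*\|.
\]
Thus $\eps$ is a symmetry if and only if all these limits vanish.}\medskip

\noindent
{\bf Proof.} The left side is
$\|\eps(\rho,\sigma)-\eps(\sigma,\rho)^*\|
=\lim\|\sigma(U_n)^*U_n-\sigma(V_n)^*V_n\|$. Multiply by $\sigma(V_n)$ on the
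left and by $U_n^*$ on the right. \eop

\section{Charges of a Free Field}

To apply Theorem 2 it is enough to choose two sequences for each object and
to let $\cU_\rho$ and $\cV_\rho$ consist of their respective subsequences.
By (\ref{cauchy}), condition (A$_0$) then just says that the double sequences
$E(U_m,V_n)$ converge. We illustrate this with an abstract version of the
free field model treated in \cite[Section 4]{BDMRS}.

Let $s$ be a symplectic form on a real vector space $\cK$, and let $\cL$ be a
subspace with trivial symplectic complement. Let $\cA$ be the Weyl algebra
over $\cL$, with $W(f)W(g)W(f)^*=e^{is(f,g)}W(g)$. We take $\Delta=\cK$,
acting by $\gamma(W(f))=e^{is(\gamma,f)}W(f)$. Suppose that each $\gamma$ is
assigned sequences $\gamma_n^\pm\in\gamma+\cL$ such that, as $m,n\to\infty$,
\[
s(\gamma^\pm_n,f)\to0,\qquad s(\gamma^+_m,\delta^-_n)\to0,
\qquad f\in\cL,\quad\gamma,\delta\in\cK .
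\]
In the model, $\cL$ corresponds to the elements of charge zero and
$\gamma_n^\pm$ to translates of $\gamma$ in opposite spacelike directions.

The first condition shows that $U_m\doteq W(\gamma_m^+-\gamma)$ and
$V_n\doteq W(\delta_n^--\delta)$ implement $\gamma$ and $\delta$. The Weyl
relations give
\[
E(U_m,V_n)=e^{is(\gamma_m^+,\delta_n^-)}\,e^{-is(\gamma,\delta)},
\]
which converges by the second condition. Theorem 2 therefore applies, and
we recover the symmetry $\eps(\gamma,\delta)=e^{-is(\gamma,\delta)}$ of
\cite{BDMRS}.

\end{document}
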